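\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{pr}{Proposition}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the inversion formulas for spherical means in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Finch, Haltmeier and Rakesh for
spherical means with centers on a sphere. The proof covers all even
dimensions together. It uses the length of a chord, integration by parts
and the Fourier inversion theorem, and no singular integral has to be
evaluated. The trace identities for the wave equation follow directly.
\end{abstract}

\section{Introduction and Statement of Results}

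In photoacoustic tomography with constant sound speed, a detector in effect
records the averages of an unknown function over the spheres centered at the
detector. Point detectors lead to a problem in three dimensions, and line
detectors to a problem in the plane. For centers on a circle, Norton
\cite{Nor} gave a series solution. For centers on a sphere, formulas of
filtered back-projection type were found by Finch, Patch and Rakesh
\cite{FPR} in odd dimensions and by Finch, Haltmeier and Rakesh \cite{FHR}
in even dimensions. Kunyansky \cite{Kun} found different formulas valid in
every dimension. Our purpose is to simplify the proof of the formulas of
\cite{FHR}.

Throughout, $n=2m+2\geq 2$ is even, $B\subset\R^n$ is the open ball of
radius $R$ about the origin, and $S=\partial B$. We write $dS$ for surface
measure on any sphere, $|S^{n-1}|=2\pi^{n/2}/m!$ for the area of the unit
sphere, and
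\[
 (\M f)(p,r)=\frac{1}{|S^{n-1}|}\int_{S^{n-1}}f(p+r\theta)\,dS(\theta),
 \qquad D_r=\frac{1}{2r}\,\partial_r .
\]
In a product of operators, a power of $r$ acts by multiplication. Finally,
\[
 c_n=(-1)^m\,2\,m!\,\pi^{n/2}
    =(-1)^m\frac{4\pi^n}{|S^{n-1}|}
    =(-1)^m(m!)^2|S^{n-1}| .
\]
The main result of \cite{FHR} is the following.

\begin{theorem}\label{thm:main}
If $f\in C^\infty(\R^n)$ is supported in $\overline B$, then for every
$x\in B$
\begin{align}
 f(x)&=\frac{1}{c_nR}\,\Delta_x\int_S\int_0^{2R}
   (rD_r^{n-2}r^{n-2}\M f)(p,r)\,\log\bigl|r^2-|x-p|^2\bigr|\,dr\,dS(p),
   \label{eq:inv1}\\
 f(x)&=\frac{2}{c_nR}\int_S\int_0^{2R}
   (rD_r^{n-1}r^{n-1}\partial_r\M f)(p,r)\,
   \log\bigl|r^2-|x-p|^2\bigr|\,dr\,dS(p).
   \label{eq:inv2}
\end{align}
\end{theorem}

Since $c_2=2\pi$ and $2rD_r=\partial_r$, the case $n=2$ is
\cite[Theorem 1]{FHR}. The case $n>2$ is \cite[Theorem 2]{FHR}. As in that
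paper, the support of $f$ may meet $S$.

The original proof evaluates a logarithmic integral in the plane. It reaches
higher dimensions through spherical harmonics, relations between Darboux
equations, and a duality argument. Antipov, Estrada and Rubin \cite{AER}
treat $n>2$ by analytic continuation of a family of kernels. The shortest
earlier proof that we know is Haltmeier's \cite{Hal1}, which also covers
ellipsoids. There the derivatives are moved onto the logarithm as
distributional derivatives, and the resulting kernel is reduced by the
Funk--Hecke formula. For $x\neq y$ it is then identified with the fundamental
solution of the Laplacian. This takes the Hilbert transform of
$(1-s^2)_+^{(n-3)/2}$ when $n>2$, and the integral from \cite{FHR} when
$n=2$.

Our proof dispenses with these evaluations. With $b=(x+y)/2$ we have
\begin{equation}\label{eq:mid}
 |y-p|^2-|x-p|^2=2(x-y)\cdot(p-b).
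\end{equation}
We add $2i\eps|p-b|$ to this expression, which removes its zeros and keeps it
homogeneous in $p-b$. When the two ends of each chord through $b$ are
taken together, $b$ drops out of the integral over $p\in S$. What remains is
a smooth convolution kernel, whose Laplacian is the kernel of Abel summation
for the Fourier integral. In particular, the diagonal $x=y$ needs no separate
attention.

Several of these ideas are not new. Pairing the ends of a chord is Newton's
argument for the attraction inside a shell
\cite[Book I, Proposition LXX]{New}, and it also underlies Malmheden's
solution of the Dirichlet problem \cite{AKS}. Factoring $x-y$ out of a phase,
as in \eqref{eq:mid}, is known as Kuranishi's trick. Nguyen \cite{Ngu} uses
chords through $x$ to obtain a related formula up to a smoothing operator.
The closest earlier work is that of Palamodov \cite{Pal2}, who connects exact
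reconstruction with generalizations of Newton's theorem. As we recall his
argument, it already groups the centers along lines through the midpoint,
and we claim no credit for that device. In his general method \cite{Pal1},
one shows that a singular kernel vanishes off the diagonal, and then
determines its diagonal part from an $L^2$ bound and a local computation.
Our contribution is the homogeneous regularization, which replaces these
steps by one identity between smooth functions.

Theorem \ref{thm:main} also gives a direct proof of the trace identities
\cite[Theorem 5]{FHR}, with no reduction to the plane.

\begin{theorem}\label{thm:trace}
Let $f,g\in C^\infty(\R^n)$ be supported in $\overline B$. Let $u$ solve
$u_{tt}=\Delta u$ in $\R^n\times[0,\infty)$ with $u(\cdot,0)=0$ and
$u_t(\cdot,0)=f$, and let $v$ be the corresponding solution for $g$. Then
\begin{equation}\label{eq:trace}
 \int_B fg\,dx
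 =-\frac2R\int_S\int_0^\infty t\,u_{tt}\,v\,dt\,dS
 =\frac2R\int_S\int_0^\infty t\,u_t\,v_t\,dt\,dS .
\end{equation}
\end{theorem}

The other inversion formulas of \cite{FHR} (Corollary 1 and Theorems 3 and 4)
are consequences of these two theorems, and we do not repeat their
derivation. Theorem \ref{thm:main} is proved in Section \ref{sec:means} and
Theorem \ref{thm:trace} in Section \ref{sec:wave}. No result from the papers
discussed above is used.

\section{Spherical Means}\label{sec:means}

We start with the fact about chords.

\begin{pr}\label{pr:chord}
If $b\in B$ and $h$ is a continuous even function on $S^{n-1}$, then
\[
 \int_S h\Bigl(\frac{p-b}{|p-b|}\Bigr)\frac{dS(p)}{|p-b|^{n-2}}
 =R\int_{S^{n-1}}h(\omega)\,dS(\omega).
\]
\end{pr}

\begin{proof}
Parametrize $S$ by $p=b+\rho(\omega)\omega$ with $\omega\in S^{n-1}$ and
$\rho>0$. Let $\gamma(\omega)$ be the angle between $\omega$ and the outer
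normal at $p$. Then $dS(p)=\rho^{n-1}dS(\omega)/\cos\gamma$, so the left side
is the integral of $h\rho/\cos\gamma$ over $S^{n-1}$. The chord through $b$
in the direction $\omega$ is the base of an isosceles triangle, possibly
degenerate, with apex at the origin. Hence
\[
 \gamma(-\omega)=\gamma(\omega),\qquad
 \rho(\omega)+\rho(-\omega)=2R\cos\gamma(\omega).
\]
Thus the even part of $\rho/\cos\gamma$ is the constant $R$.
\end{proof}

Let $L$ be the principal branch of the logarithm on the upper half plane.
For $x\in B$, $y\in\overline B$, $p\in S$ and $\eps>0$, put $b=(x+y)/2$,
$\omega=(p-b)/|p-b|$ and
\begin{equation}\label{eq:w}
 w_\eps=|y-p|^2-|x-p|^2+2i\eps|p-b|
       =2|p-b|\,\bigl((x-y)\cdot\omega+i\eps\bigr).
\end{equation}
Note that $2|p-b|\geq R-|x|>0$. Define a smooth function on $\R^n$ by
\[
 K_\eps(z)=\re\int_{S^{n-1}}L^{(n-2)}(z\cdot\omega+i\eps)\,dS(\omega).
\]

\begin{pr}\label{pr:kernel}
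With $a_2=2\pi R\log(2R)$ and $a_n=0$ for $n>2$,
\[
 \re\int_S L^{(n-2)}(w_\eps)\,dS(p)=2^{2-n}R\,K_\eps(x-y)+a_n .
\]
\end{pr}

\begin{proof}
Let $\zeta=(x-y)\cdot\omega+i\eps$ and $h(\omega)=\re L^{(n-2)}(\zeta)$.
Then $h$ is $\log|\zeta|$ if $n=2$, and a constant multiple of
$\re\zeta^{2-n}$ if $n>2$. It is even, because $n$ is even and replacing
$\omega$ by $-\omega$ replaces $\zeta$ by $-\bar\zeta$. By \eqref{eq:w},
\[
 \re L^{(n-2)}(w_\eps)=(2|p-b|)^{2-n}h(\omega),
\]
with the additional term $\log(2|p-b|)$ if $n=2$. Now apply Proposition
\ref{pr:chord}. The additional term has integral $a_2$, since in complex
notation it equals $\log(2R)-\re\sum_{k\geq1}(b/p)^k/k$.
\end{proof}

From now on $f$ is smooth and supported in $\overline B$, and by linearity we
may take it to be real. All derivatives of $f$ vanish on $S$. By Taylor's
theorem, each of them is $O(r^N)$ at $p+r\theta$ for every $N$, uniformly in
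$p\in S$ and $\theta\in S^{n-1}$. Consequently
\[
 F_f(p,s)=s^m(\M f)(p,\sqrt s)\quad(s>0),\qquad F_f(p,s)=0\quad(s\leq0)
\]
is smooth on $S\times\R$ and supported in $0\leq s\leq4R^2$. Let $(\A f)(x)$
be the double integral in \eqref{eq:inv1}. The substitution $s=r^2-|x-p|^2$
gives
\begin{equation}\label{eq:A}
 (\A f)(x)=\frac12\int_S\int_\R
   (\partial_s^{n-2}F_f)\bigl(p,s+|x-p|^2\bigr)\log|s|\,ds\,dS(p),
\end{equation}
so $\A f$ is smooth.

\begin{pr}\label{pr:limit}
For $x\in B$,
\[
 |S^{n-1}|\,(\A f)(x)=\lim_{\eps\to0}\,
 \re\int_S\int_B f(y)\,L^{(n-2)}(w_\eps)\,dy\,dS(p).
\]
The integrals on the right are uniformly bounded for $0<\eps\leq1$ and $x$ in
a compact subset of $B$.
\end{pr}

\begin{proof}
Keep $x$ in a compact subset of $B$. The bounds below are uniform in $x$,
$p$, $\theta$ and $\eps\leq1$. Use polar coordinates $y=p+r\theta$, so that
$r$ runs over a chord $0<r<\ell\leq2R$, and set
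\[
 \varphi(r)=r^{n-1}f(p+r\theta),\qquad
 T_\eps\varphi=\partial_r\Bigl(\frac{\varphi}{\partial_rw_\eps}\Bigr).
\]
Each $r$-derivative of $w_\eps$ is bounded, because $|p-b|$ is bounded below.
Also $|\partial_rw_\eps|\geq\re\partial_rw_\eps=2r$. Since $\varphi$ vanishes
to infinite order at both ends of the chord, so does each $T_\eps^j\varphi$,
and it is $O(r^N)$ for every $N$. An even number $n-2$ of integrations by
parts therefore gives
\[
 \int_0^\ell\varphi\,L^{(n-2)}(w_\eps)\,dr
 =\int_0^\ell(T_\eps^{n-2}\varphi)\,L(w_\eps)\,dr .
\]
Put $\Lambda=\log\bigl|r^2-|x-p|^2\bigr|=\log|\re w_\eps|$. As
$|\re w_\eps|\leq|w_\eps|\leq C$, the last integrand is bounded by
$C'(1+|\Lambda|)$, whose integral over $0<r<2R$ is uniformly bounded. When
$\eps\to0$, we have $\re L(w_\eps)\to\Lambda$ for $r\neq|x-p|$, while
$\im L(w_\eps)$ stays bounded. Moreover $T_\eps^{n-2}\varphi$ tends to the
real function
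\[
 \Bigl(\partial_r\frac1{2r}\Bigr)^{n-2}\varphi
 =rD_r^{n-2}r^{n-2}f(p+r\theta).
\]
The claim follows by dominated convergence in $(r,\theta,p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The integrand in Proposition \ref{pr:limit} is continuous on
$S\times\overline B$, so we may integrate first in $p$. Proposition
\ref{pr:kernel} yields
\begin{equation}\label{eq:conv}
 |S^{n-1}|\,\A f=2^{2-n}R\,\lim_{\eps\to0}K_\eps*f+a_n\int_B f\,dy
 \qquad\text{in }B.
\end{equation}
The convergence is pointwise and locally bounded, hence also in the sense of
distributions.

For $\im\zeta>0$ we have $L'(\zeta)=-i\int_0^\infty e^{i\lambda\zeta}d\lambda$,
and so
$L^{(n)}(\zeta)=(-1)^m\int_0^\infty e^{i\lambda\zeta}\lambda^{n-1}d\lambda$.
With $\xi=\lambda\omega$, this gives
\[
 \Delta K_\eps(z)=\re\int_{S^{n-1}}L^{(n)}(z\cdot\omega+i\eps)\,dS(\omega)
 =(-1)^m\int_{\R^n}e^{iz\cdot\xi-\eps|\xi|}\,d\xi ,
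\]
the last integral being real by symmetry. Let
$\hat f(\xi)=\int f(y)e^{-iy\cdot\xi}dy$. By Fourier inversion,
\[
 \Delta(K_\eps*f)(x)=(K_\eps*\Delta f)(x)
 =(-1)^m\int_{\R^n}e^{ix\cdot\xi-\eps|\xi|}\hat f(\xi)\,d\xi
 \longrightarrow(-1)^m(2\pi)^nf(x)
\]
uniformly in $x$. We use this twice: first after applying $\Delta$ to
\eqref{eq:conv}, and then in \eqref{eq:conv} with $f$ replaced by $\Delta f$,
which has integral zero. Since $(-1)^m2^{2-n}(2\pi)^n=c_n|S^{n-1}|$, we obtain
\begin{equation}\label{eq:both}
 \Delta\A f=c_nR\,f=\A\Delta f\qquad\text{in }B.
\end{equation}
All three functions are smooth, so the equalities hold at every point. The
first is \eqref{eq:inv1}. The divergence theorem gives
$r^{n-1}\partial_r\M f=\int_0^r\rho^{n-1}(\M\Delta f)(p,\rho)\,d\rho$, and
hence
\[
 r^{n-2}\M\Delta f=2D_r\,r^{n-1}\partial_r\M f .
\]
The second equality in \eqref{eq:both} is therefore \eqref{eq:inv2}.
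\end{proof}

\section{The Wave Equation}\label{sec:wave}

We use the classical solution formula in even dimensions
\cite[Section 2.4.1]{Eva},
\[
 u(p,t)=\frac1{m!}\,D_t^m\int_0^t
   \frac{r^{n-1}(\M f)(p,r)}{\sqrt{t^2-r^2}}\,dr .
\]
For $p\in S$, the substitution $s=r^2$ turns the integral into a convolution
with the smooth function $F_f$, evaluated at $t^2$. Since $D_t$ is
differentiation in $t^2$,
\begin{equation}\label{eq:abel}
 u(p,t)=\frac1{2\,m!}\int_0^{t^2}
   \frac{(\partial_s^mF_f)(p,s)}{\sqrt{t^2-s}}\,ds .
\end{equation}
In particular $\partial_t^ju=O(t^{-1-j})$ as $t\to\infty$, uniformly on $S$.
The same holds for $v$, so the integrals in \eqref{eq:trace} converge
absolutely.

The logarithm enters through an elementary integral, used in a similar way in
\cite{Hal2}. For distinct $s,\sigma\in[0,4R^2]$ and $T>2R$,
\begin{equation}\label{eq:log}
 \int_{\sqrt{\max(s,\sigma)}}^{T}
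 \frac{t\,dt}{\sqrt{t^2-s}\,\sqrt{t^2-\sigma}}
 =\log\bigl(\sqrt{T^2-s}+\sqrt{T^2-\sigma}\,\bigr)-\frac12\log|s-\sigma| .
\end{equation}
As $T\to\infty$, the first term on the right is $\log(2T)+o(1)$, uniformly in
$s$ and $\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Fix $p\in S$, and let $H=F_{\Delta f}(p,\cdot)$ and $G=F_g(p,\cdot)$. Since
$u_{tt}=\Delta u$ is the solution with initial data $(0,\Delta f)$, formula
\eqref{eq:abel} expresses $u_{tt}$ through $H^{(m)}$ and $v$ through
$G^{(m)}$. Insert these expressions in $\int_0^Tt\,u_{tt}v\,dt$ and integrate
first in $t$. This is allowed because the right side of \eqref{eq:log} is
integrable in $(s,\sigma)$.

The term $\log(2T)$ contributes nothing, since $\int H^{(m)}ds=0$. This is
clear for $m\geq1$, and for $m=0$ it follows from $\int\Delta f\,dx=0$. Letting
$T\to\infty$ and integrating by parts $m$ times in $\sigma$, we find
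\begin{align*}
 \int_0^\infty t\,u_{tt}\,v\,dt
 &=-\frac1{8(m!)^2}\int_\R G^{(m)}(\sigma)
    \int_\R H^{(m)}(s+\sigma)\log|s|\,ds\,d\sigma\\
 &=-\frac{(-1)^m}{8(m!)^2}\int_\R G(\sigma)
    \int_\R H^{(n-2)}(s+\sigma)\log|s|\,ds\,d\sigma .
\end{align*}
For continuous $q$, polar coordinates about $p$ give
\[
 \int_\R G(\sigma)q(\sigma)\,d\sigma
 =\frac2{|S^{n-1}|}\int_B g(x)\,q(|x-p|^2)\,dx .
\]
Apply this with $q$ equal to the inner integral above, and integrate over
$p\in S$. By \eqref{eq:A} and \eqref{eq:both},
\[
 \int_S\int_0^\infty t\,u_{tt}\,v\,dt\,dS
 =-\frac1{2c_n}\int_B g\,\A\Delta f\,dx=-\frac R2\int_B fg\,dx .
\]
This is the first identity, and it also holds with $u$ and $v$ interchanged.
The second identity now follows from
\[
 \int_0^\infty t\,(u_{tt}v+2u_tv_t+uv_{tt})\,dt
 =\Bigl[t\,(uv)_t-uv\Bigr]_0^\infty=0. \qedhere
\]
\end{proof}

\end{document}
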